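\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{lmodern}
\usepackage[margin=2.9cm]{geometry}
\usepackage[linesnumbered,lined,boxed,noend]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\reach}{R}
\DeclareMathOperator{\wreach}{W}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\wcol}{wcol}
\newcommand{\F}{\mathbb{F}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\problembox}[3]{\begin{center}\fbox{\parbox{0.92\textwidth}{\textsc{#1}\\[2pt]\emph{Input:} #2\\\emph{Problem:} #3}}\end{center}}

\title{Approximation Thresholds for the\\ Generalized Coloring Numbers}
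\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Breen-McKay, Lavallee, and Sullivan (2021) showed that the generalized coloring numbers are para-NP-hard at every radius $r \geq 2$.
Their reductions have gaps of at most $6/5$, and they asked whether constant factor approximations exist.
We prove that they do not unless P $=$ NP, and we determine the approximability of the weak coloring numbers, as a function of the optimum, up to a constant factor for each $r$.
For $r \geq 3$ and every large constant $k$, it is NP-hard to distinguish weak $r$-coloring number at most $k$ from $\Omega(k^2)$.
For $r=2$, the same holds with $\Omega(k^{3/2})$.
We match both bounds with polynomial-time algorithms which, when the optimum is $k$, find orders of value $O(rk^2)$ and $O(k^{3/2})$.
The previous guarantee was $O(k^r)$.
For the (strong) $r$-coloring number, we show that it is NP-hard to distinguish $k$ from $\Omega_r(k^{\lfloor \log_2 r\rfloor+1})$, which is tight for $r=2$.
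Both parameters are also NP-hard to approximate within $n^{\delta}$ for an absolute constant $\delta>0$.
All reductions start from \textsc{3-SAT} and avoid the PCP theorem.
\end{abstract}

\section{Introduction}

Kierstead and Yang defined the \emph{generalized coloring numbers} in 2003 as distance-$r$ versions of degeneracy~\cite{KY}.
Both the \emph{$r$-coloring number} $\col_r$ and the \emph{weak $r$-coloring number} $\wcol_r$ ask for a vertex order in which each vertex reaches few later vertices along paths of length at most $r$.
Zhu~\cite{Zhu} showed that they characterize the classes of \emph{bounded expansion} of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO}, and they have since become a standard tool for sparse graphs; see the survey of Siebertz~\cite{Siebertz}.
Algorithms for domination~\cite{Dvorak13} and subgraph counting~\cite{RS} begin by computing such an order, and their performance depends on its quality.
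This has prompted experimental work on finding good orders~\cite{DSV,Nadara}.

The known worst-case bounds are far apart.
Grohe et al.\ proved that computing $\wcol_r$ is NP-hard for $r\geq 3$~\cite{Grohe}.
Breen-McKay, Lavallee, and Sullivan~\cite{BLS} proved that it is NP-hard to decide whether $\wcol_2 \le 5$, whether $\wcol_r\leq 2r-1$ for $r \geq 3$, and whether $\col_r\leq 6$ for $r \geq 2$.
This excludes approximation factors below $\frac65$, $\frac{2r}{2r-1}$, and $\frac76$ respectively.
Refining work of Dvo\v{r}\'ak~\cite{Dvorak13}, they also gave a greedy algorithm which finds an order of value $O(a^r)$ for both parameters, where $a$ is the $r$-admissibility.
Since $a$ is at most the optimum $k$, this value is $O(k^r)$.
To our knowledge, these remain the best bounds for general graphs.
The existence of a constant factor approximation, even at radius 2, is posed as an open problem in~\cite{BLS}.

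We replace these small gaps by polynomial ones.
For every large constant $k$, it is NP-hard to distinguish $\wcol_2\leq k$ from $\wcol_2=\Omega(k^{3/2})$, and for $r\geq3$, to distinguish $\wcol_r\leq k$ from $\wcol_r=\Omega(k^2)$ (Theorem~\ref{thm:weak}).
It is also NP-hard to distinguish $\col_r\leq k$ from $\col_r=\Omega_r(k^{\lfloor\log_2 r\rfloor+1})$ (Theorem~\ref{thm:strong}).
In particular, the greedy algorithm of~\cite{BLS} is optimal for $\col_2$ up to a constant factor.
Letting $k$ grow with the instance gives hardness within a factor $n^\delta$ (Corollary~\ref{cor:poly}).

We then show that the exponents for the weak coloring numbers are exact.
By rounding linear programs, we find orders of value at most $(r+1)(k+1)^2$ for every $r$ (Theorem~\ref{thm:alg}) and at most $90k^{3/2}$ for $r=2$ (Theorem~\ref{thm:alg2}).
The two parameters therefore behave differently.
The weak coloring numbers admit a polynomial guarantee whose degree does not depend on $r$, and unless P $=$ NP, the $r$-coloring numbers do not.

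\section{Preliminaries}

Graphs are finite and simple, $n$ is the number of vertices, and $[d]=\{1,\dots,d\}$.
We use the conventions of~\cite{BLS}, in which vertices reach to the right and do not reach themselves.

\begin{definition}
Let $\sigma$ be a total order of the vertices of $G$, and let $u<_\sigma v$.
A $u$-$v$ path of length at most $r$ is \textbf{qualifying} if its internal vertices precede $u$, and \textbf{weakly qualifying} if they precede $v$.
The sets of vertices $v$ for which such paths exist are $\reach_r(u,G_\sigma)$ and $\wreach_r(u,G_\sigma)$ respectively.
We put
\[ \col_r(G_\sigma)=\max_u|\reach_r(u,G_\sigma)|, \qquad \wcol_r(G_\sigma)=\max_u|\wreach_r(u,G_\sigma)|, \]
and write $\col_r(G)$ and $\wcol_r(G)$ for the minima over all $\sigma$.
\end{definition}

We drop $G_\sigma$ from $\reach_r$ and $\wreach_r$ when the order is clear.
For $k<K$, we study the following promise problems.

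\problembox{$(k,K)$-Weak $r$-Orderable}{a graph $G$ with $\wcol_r(G)\leq k$ or $\wcol_r(G)\geq K$.}{is $\wcol_r(G)\leq k$?}
\problembox{$(k,K)$-$r$-Orderable}{a graph $G$ with $\col_r(G)\leq k$ or $\col_r(G)\geq K$.}{is $\col_r(G)\leq k$?}

We reduce from \textsc{3-SAT}~\cite{Karp}, with exactly three literals in each clause.
When a construction joins two vertices by a path, the internal vertices are new and are called \emph{subdivision vertices}.
All of our lower bounds on reach come from one observation.

\begin{observation}\label{obs:paths}
Let $H$ be a final segment of $\sigma$ and let $u\notin H$.
Suppose that $q$ paths of length at most $r$ start at $u$, that each meets $H$, and that no vertex of $H$ lies on two of them.
Then $|\wreach_r(u)|\geq q$.
If $H$ consists of all vertices after $u$, then $|\reach_r(u)|\geq q$.
\end{observation}

Indeed, $u$ reaches the first vertex of $H$ along each path.

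\section{Computational Complexity}

The reductions of~\cite{BLS} encode a truth value by the relative position of two vertices, and they charge a clause vertex one extra unit for each false literal.
We keep their use of twin vertices to force positions and of subdivided edges to control distances.
The new difficulty is that our gadgets must still work when an order may spend far more than the intended budget.
For the weak coloring numbers, we first create a large gap in a problem about monotone circuits.

\subsection{A Gap Problem for Monotone Circuits}

A \emph{$d$-bundled circuit} is a circuit of AND and OR gates whose inputs are partitioned into \emph{bundles} of size $d$.
We count the inputs as gates.
By inserting extra gates, we may assume that each AND gate reads one or two distinct gates, each OR gate reads two distinct gates, and each gate is read at most twice.
We may also assume that the output gate is not an input and is never read.

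\begin{lemma}\label{lem:circuit}
Given a \textsc{3-SAT} instance $\varphi$ and $d\geq2$, one can build a $d$-bundled circuit $C$ in time polynomial in $|\varphi|$ and $d$ such that:
\begin{enumerate}
\item if $\varphi$ is satisfiable, then $C$ accepts an assignment with exactly one true input in each bundle;
\item otherwise, every assignment accepted by $C$ makes all $d$ inputs of some bundle true.
\end{enumerate}
\end{lemma}

This is a min-max relative of \textsc{Minimum Monotone Satisfying Assignment}, whose hardness is studied in~\cite{DS,GLRZ,Marx,Umans}.
A gap between single values and lists of values also appears in work of Barto and Kozik~\cite{BK}.
Our proof maintains a short list of candidate prefixes of a satisfying assignment.
Extending and pruning such a list is a classical idea~\cite{OW}, as is identifying assignments by evaluations of a polynomial~\cite{Sivakumar}.
Here the pruning must be carried out by a monotone circuit.

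\begin{proof}
Let $x_1,\dots,x_N$ be the variables, let $D=2d^2$, and choose a prime $p$ with $2ND^2<p\leq4ND^2$.
For $y\in\{0,1\}^i$ with $i\leq N$ and $s\in\F_p$, put $f_y(s)=\sum_{j\leq i}y_js^j$.
The polynomials of two distinct strings of equal length agree at no more than $N$ points.
Hence for any set of at most $2D$ strings of equal length, some $s$ \emph{separates} the set, meaning that $y\mapsto f_y(s)$ is injective on it.

Let $\mathcal H$ be the family of the $p^2$ hash functions $\gamma\mapsto((a\gamma+b)\bmod p)\bmod d$ with $a,b\in\F_p$, as in~\cite{CW}.
A random member has pairwise independent values, and each value equals a given residue with probability $\mu\geq 1/(2d)$.
By Chebyshev's inequality, the image of a fixed $D$-element set misses that residue with probability at most $(1-\mu)/(D\mu)<1/d$.
So every $D$-element subset of $\F_p$ is mapped onto $\{0,\dots,d-1\}$ by some $h\in\mathcal H$.

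\emph{The circuit.}
For each $i\in[N]$, $s\in\F_p$, and $h\in\mathcal H$, create a bundle of inputs $I(i,s,h,e)$ with $0\leq e<d$.
For $\gamma\in\F_p$, let
\[ J(i,s,\gamma)=\bigwedge_{h\in\mathcal H}I(i,s,h,h(\gamma)). \]

A \emph{test} is a pair $\tau=(a,\alpha)$, where $\alpha\in\F_p$ and $a\in\F_p^N$ is a unit vector or has the form $(s,s^2,\dots,s^N)$.
A string $y\in\{0,1\}^i$ \emph{passes} $\tau$ if $\sum_{j\leq i}a_jy_j=\alpha$.
Write $[s,\gamma]$ for the test expressing $f_y(s)=\gamma$.
For a literal $\ell$, write $\tau_\ell$ for the unit vector test expressing that $y \in \{0,1\}^N$ makes $\ell$ true.
For a bit $b$, let $\tau^{i,b}=(a,\alpha-a_ib)$.
A string $yb$ of length $i$ passes $\tau$ exactly when $y$ passes $\tau^{i,b}$.

For all tests $\tau$ and $\rho$, let $T_0(\tau,\rho)$ be the constant which is true when the empty string passes both.
For $i\in[N]$, define
\begin{equation}\label{eq:gate}
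T_i(\tau,\rho)=\bigwedge_{s\in\F_p}\ \bigvee_{\gamma\in\F_p,\ b\in\{0,1\}}
\Bigl(J(i,s,\gamma)\wedge T_{i-1}([s,\gamma],\tau^{i,b})\wedge T_{i-1}([s,\gamma],\rho^{i,b})\Bigr).
\end{equation}
The output is
\begin{equation}\label{eq:out}
\bigwedge_{s\in\F_p}\ \bigvee_{\gamma\in\F_p}\ \bigwedge_{\text{clauses }c}\ \bigvee_{\ell\in c}T_N([s,\gamma],\tau_\ell).
\end{equation}
There are at most $(p+N)p$ tests, so the circuit has polynomial size.

\emph{Property 1.}
Let $y$ satisfy $\varphi$.
In the bundle $(i,s,h)$, make only the input with $e=h(f_{y_1\dots y_{i-1}}(s))$ true.
By induction, $T_i(\tau,\rho)$ is true whenever $y_1\dots y_i$ passes both tests: in~\eqref{eq:gate}, take $\gamma=f_{y_1\dots y_{i-1}}(s)$ and $b=y_i$.
Taking $\gamma=f_y(s)$ in~\eqref{eq:out} shows that $C$ accepts.

\emph{Property 2.}
Suppose $C$ accepts an assignment in which no bundle is entirely true.
By the property of $\mathcal H$, for each $i$ and $s$, fewer than $D$ values $\gamma$ make $J(i,s,\gamma)$ true.
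We construct sets $\Lambda_i\subseteq\{0,1\}^i$ of size at most $2D$ such that whenever $T_i(\tau,\rho)$ is true, some member of $\Lambda_i$ passes both $\tau$ and $\rho$.

Let $\Lambda_0$ contain the empty string.
Given $\Lambda_{i-1}$, choose $s$ separating it and put
\[ \Lambda_i=\{yb : y\in\Lambda_{i-1},\ b\in\{0,1\},\ J(i,s,f_y(s))\text{ is true}\}. \]
Fewer than $D$ strings $y$ survive, so $|\Lambda_i|\leq 2D$.
If $T_i(\tau,\rho)$ is true, then~\eqref{eq:gate} supplies $\gamma$ and $b$ for this $s$.
Each of the two gates $T_{i-1}$ has a witness $y \in \Lambda_{i-1}$ with $f_y(s)=\gamma$.
Since $s$ separates $\Lambda_{i-1}$, the two witnesses coincide.
Then $yb$ lies in $\Lambda_i$ and passes $\tau$ and $\rho$.

Now apply~\eqref{eq:out} with an $s$ separating $\Lambda_N$.
For some $\gamma$, every clause is satisfied by a string $y\in\Lambda_N$ with $f_y(s)=\gamma$.
There is at most one such string, so $\varphi$ is satisfiable.

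Finally, remove the constants by propagation.
If the output becomes constant, then properties 1 and 2 decide $\varphi$, and we return the OR or the AND of a single bundle as appropriate.
\end{proof}

\subsection{Weak $r$-Orderable has a Polynomial Gap}

Fix $r\geq 2$ and $d\geq2$.
Let $m=2$ if $r=2$, and let $m=1$ if $r\geq3$.
We turn a $d$-bundled circuit into a graph whose weak $r$-coloring number is either $O(d^m+r)$ or $\Omega(d^{m+1})$.

A \emph{block} $B$ is a set of $d^m$ vertices $B(a)$, indexed by $a\in[d]^m$.
Its $i$th \emph{slice} consists of the $d^{m-1}$ vertices with $a_m=i$.
A \emph{signal} is a sequence of $d$ blocks, and a \emph{wire} is a path of length $r-1$.
To \emph{connect} a sequence of blocks $(A_1,\dots,A_d)$ to a signal $Y$, we add a wire between
\[ A_i(a_1,\dots,a_m)\quad\text{and}\quad B(a_2,\dots,a_m,i) \]
for every $i\in[d]$, every $a\in[d]^m$, and every block $B$ of $Y$.
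This is the shift rule of a de Bruijn graph; for $m=1$, it joins all of $A_i$ to $B(i)$.
We call $(A_1,\dots,A_d)$ the \emph{tail} of the connection and $Y$ its \emph{head}.
A connection adds $d$ wires at each vertex of its tail and head.

\begin{definition}\label{def:weak}
Given a $d$-bundled circuit $C$, build $G(C)$ as follows.
Create a signal $X_g$ for each gate $g$, and let $X_\out$ be the signal of the output.
Connections are labeled either \emph{firm} (written $\to$) or \emph{loose}.
\begin{enumerate}
\item For each AND gate $g$ and each gate $h$ which it reads, add $X_g\to X_h$.

\item For each OR gate $g=h\vee h'$, let $M=d^{2m+1}$.
Take signals $V_i,S_i,Y_i$ for $i\in[M]$, where $V_1=X_g$ and the others are new.
Add $V_1\to\dots\to V_M$ and $Y_1\to\dots\to Y_M\to X_h$.
For each $i$, add $S_i\to Y_i$ and a loose connection from $V_i$ to $S_i$.

Give each block of each $S_i$ one new vertex, its \emph{switch}, adjacent to the whole block.
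Distribute the indices $i\in[M]$ evenly among the $d^{m+1}$ vertices of $X_{h'}$.
Join each switch of $S_i$ to the vertex which received $i$ by a path of length $r$, called a \emph{tether}.

\item For each bundle $g_1,\dots,g_d$ and each $j\in[d]$, create a new signal.
Connect to it, loosely, the sequence formed by the $j$th blocks of $X_{g_1},\dots,X_{g_d}$.
List all signals created in this step as $Q_1,\dots,Q_q$, and add $Q_1\to\dots\to Q_q\to X_\out$.

\item Give each block which has no switch $d^{m+1}$ new vertices, its \emph{guards}, each adjacent to the whole block.
\end{enumerate}
The \emph{watchers} of a block are its guards or its switch.
\end{definition}

Every block is in the tail of at most two connections and in the head of at most two.
Thus each vertex is an end of at most $4d$ wires.

Informally, a signal is true when it appears late in the order.
Through one connection, a watcher of a tail block sees only $d^m$ vertices, while a watcher of a head block sees $d^{m+1}$.
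This forces heads to come after tails, unless a switch is placed late.
Step 3 lets one input per bundle come after the output at a cost of $d^m$, but doing this for a whole bundle is too expensive.

\begin{lemma}\label{lem:weak-yes}
If $C$ accepts an assignment with exactly one true input in each bundle, then $\wcol_r(G(C))\leq46d^m+r$.
\end{lemma}

\begin{proof}
Give $X_g$ the truth value of $g$.
For an OR gate $g=h\vee h'$, give each $V_i$ the value of $g$, each $S_i$ and $Y_i$ the value of $h$, and each switch the value of $h'$.
List the signals $X_g$ so that each gate precedes the gates it reads.
For each OR gate, replace $X_g$ in this list by $V_1,\dots,V_M$, $S_1,\dots,S_M$, $Y_1,\dots,Y_M$, followed by the switches of that gate.

Let $\sigma$ begin with all guards and subdivision vertices.
Continue with the false items in list order, then $Q_1,\dots,Q_q$, and then the true items in list order.
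The order within a signal is arbitrary.
The following properties are immediate from the evaluation rules for gates and the fact that the output is true.
\begin{enumerate}
\item[(a)] The tail of every firm connection precedes its head.
\item[(b)] Every switch precedes the other end of its tether.
\item[(c)] Each $V_i$ precedes $S_i$ or precedes all switches of $S_i$.
\item[(d)] In each loose connection of step 3, exactly one tail block comes after the head.
\end{enumerate}

Let $u$ be a block vertex or a watcher, and consider a weakly qualifying path from $u$ to $v$.
The path contains a block vertex or a switch, and so its latest vertex $v$ is also a block vertex or a switch.
The path therefore consists of whole tethers, whole wires, and watcher edges.
There are four cases.
\begin{itemize}
\item It contains a tether.
Then it equals that tether, and $u$ is a switch by (b).
This gives at most one $v$.

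\item It has only watcher edges.
Then it stays within one block and its watchers, giving at most $d^m+1$ choices of $v$.

\item It begins with a wire from $u$ to $w$.
At most one edge remains, so $v$ is $w$, the switch of the block of $w$, or (only when $r=2$) the other end of a second wire at $w$.
This gives at most $8d$ choices if $r\geq3$ and $4d(4d+1)$ if $r=2$.
Both are at most $18d^m$.

\item It is a watcher edge followed by a wire.
Then $u$ watches a block $B$, and $v$ is wired to $B$.
Connections with $B$ in the tail lead to one slice in each of at most $2d$ blocks, giving at most $2d^m$ choices.
If $B$ is in the head, then $v$ is a tail vertex which comes after both $u$ and $B$.
By (a), (c), and (d), there are at most $d^m$ such vertices.
\end{itemize}
Hence $|\wreach_r(u)|\leq22d^m+2\leq23d^m$.

Now let $u$ subdivide a wire or tether with ends $x$ and $y$.
Every vertex of $\wreach_r(u)$ lies on that path or in $\wreach_r(x)\cup\wreach_r(y)$.
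So $|\wreach_r(u)|\leq r+46d^m$.
\end{proof}

An arbitrary order need not keep the vertices of a signal together.
For the converse, we therefore read truth values using thresholds, which are chosen so that errors do not accumulate along the circuit.

\begin{lemma}\label{lem:weak-no}
If every assignment accepted by $C$ makes some bundle entirely true, then $\wcol_r(G(C))\geq d^{m+1}/256$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ has $\wcol_r(G(C)_\sigma)<d^{m+1}/256$.
Given a final segment $H$ of $\sigma$, call its vertices \emph{high} and all others \emph{low}.
A slice is \emph{heavy} if at least $1/8$ of its vertices are high.
A block is \emph{good} if at least $d/4$ of its slices are heavy.
A sequence of $d$ blocks is \emph{on} if at least $d/2$ of them are good.
Let $H$ be the shortest final segment for which $X_\out$ is on.
It exists and is nonempty.

\emph{Claim. If the tail of a connection is on and a block $B$ of its head is not good, then every watcher of $B$ is high.}

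Let $(A_1,\dots,A_d)$ be the tail.
There are at least $d/4$ indices $i$ such that $A_i$ is good and slice $i$ of $B$ is not heavy.
We show that for each such $i$, at least $d^m/64$ high vertices of $A_i$ are wired to low vertices of $B$.
If $m=1$, then $A_i$ has at least $d/4$ high vertices, and all are wired to the low vertex $B(i)$.
If $m=2$, then slice $j$ of $A_i$ is wired to $B(j,i)$.
This slice is heavy for at least $d/4$ values of $j$, while $B(j,i)$ is high for fewer than $d/8$ values.
At least $d/8$ slices remain, and each has at least $d/8$ high vertices.

A low watcher of $B$ would thus have paths of length $r$ to at least $d^{m+1}/256$ high vertices.
Two of these paths share only the watcher and possibly a low vertex of $B$.
This contradicts Observation~\ref{obs:paths} and proves the claim.

A block which is not good has a low vertex, and that vertex cannot be adjacent to $d^{m+1}$ high guards.
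So the claim gives the following rule.
\begin{equation}\label{eq:rule}
\text{If the tail is on and the head has guards, then all $d$ blocks of the head are good.}
\end{equation}
This applies to every connection except those from $V_i$ to $S_i$.

Suppose that $X_g$ is on.
If $g$ is an AND gate, then~\eqref{eq:rule} shows that $X_h$ is on for every gate $h$ read by $g$.
If $g=h\vee h'$, then every $V_i$ is on.
When some $S_i$ is on, so are $Y_i,\dots,Y_M$ and $X_h$.
When no $S_i$ is on, the claim shows that each $S_i$ has more than $d/2$ high switches.
Every vertex of $X_{h'}$ is then tethered to more than $d^{m+1}/2$ high switches, and so it is high by Observation~\ref{obs:paths}.
In this case $X_{h'}$ is on.

Set an input $g$ to true exactly when $X_g$ is on.
By induction, every gate whose signal is on evaluates to true.
So $C$ accepts, and there is a bundle whose $d$ signals are all on.
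These signals contain at least $d^2/2$ good blocks, so for some $j$ the sequence of their $j$th blocks is on.
By~\eqref{eq:rule}, some $Q_i$ is on, hence $Q_q$ is on, and hence all $d$ blocks of $X_\out$ are good.
Removing the first vertex of $H$ affects at most one block and leaves at least $d-1\geq d/2$ of them good.
This contradicts the choice of $H$.
\end{proof}

Combining the two directions with Lemma~\ref{lem:circuit} gives our first main result.

\begin{theorem}\label{thm:weak}
Fix $r\geq2$.
Let $\beta=3/2$ if $r=2$, and let $\beta=2$ if $r\geq3$.
For every sufficiently large constant $k$, \textsc{$(k,10^{-7}k^\beta)$-Weak $r$-Orderable} is NP-hard.
\end{theorem}

\begin{proof}
Assume $k\geq\max\{2r,368\}$ and put $d=\lfloor(k/92)^{1/m}\rfloor\geq2$.
Given $\varphi$, build $C$ by Lemma~\ref{lem:circuit} and output $G(C)$.
If $\varphi$ is satisfiable, then $\wcol_r(G(C))\leq46d^m+r\leq k$ by Lemma~\ref{lem:weak-yes}.
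Otherwise, Lemma~\ref{lem:weak-no} gives
\[ \wcol_r(G(C))\geq \frac{d^{m+1}}{256}\geq\frac{(k/92)^\beta}{2^{m+1}\cdot256}\geq10^{-7}k^\beta. \qedhere \]
\end{proof}

\subsection{$r$-Orderable has a Gap of Unbounded Degree}

For the $r$-coloring number we need no circuits, and the exponent grows with $r$.
Fix integers $r,d,t\geq2$ with $2^{t-1}\leq r$.
A \emph{cable} of length 1 is an edge.
A cable of length $\ell>1$ consists of $d^t$ internally disjoint paths of length $\ell$ with the same two ends.

A \emph{probe} is a complete $d$-ary tree with levels $0,\dots,t$ whose edges are cables.
For $1 \leq i<t$, the cables between levels $i-1$ and $i$ have length $2^{i-1}$.
The cables into level $t$ have length $r-2^{t-1}+1$.
The vertices at levels $1,\dots,t-1$ are \emph{inner}, and those at level $t$ are \emph{tips}.
Each tip is at distance exactly $r$ from the root.
We regard a vertex as one of its own ancestors.
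The doubling lengths have the following effect.

\begin{observation}\label{obs:probe}
Within a probe, an inner vertex is at distance more than $r$ from every tip of which it is not an ancestor.
In particular, two tips at distance at most $r$ are siblings.
\end{observation}

To check this, let the lowest common ancestor be at level $i-1$, so that $i<t$.
It is at distance at least $2^{i-1}$ from the inner vertex and exactly $r-(2^{i-1}-1)$ from the tip.

The graph will contain one set of $d^t$ vertices called the \emph{palette}, partitioned into groups of size $d$.
A \emph{palette probe} has new inner vertices and uses the palette as its tips, with the groups as the sets of siblings.
A \emph{precedence gadget} $x\Rightarrow y$ is built in $t$ generations.
Generation 1 is a palette probe rooted at $x$.
Generation $j+1$ has a palette probe rooted at each inner vertex of generation $j$.
Each inner vertex of generation $t$ is joined to $y$ by a path of length $r$, again called a \emph{tether}.
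The inner vertices of all these probes are the \emph{helpers} of $x$.

\begin{definition}\label{def:strong}
Given a \textsc{3-SAT} instance $\varphi$, create a vertex $b_\ell$ for each literal $\ell$.
For each clause $c=(\ell_0\vee\ell_1\vee\ell_2)$, create vertices $a_{c,0},a_{c,1},a_{c,2}$, indexed modulo 3.
For each $j$, create a probe $F_{c,j}$ on new vertices, with root $u_{c,j}$.
We call it a \emph{clause probe} for the literal $\ell_j$.
The non-subdivision vertices created so far are \emph{terminals}.
Add the following precedence gadgets.
\begin{enumerate}
\item $w\Rightarrow a_{c,j}$ for every inner vertex $w$ of $F_{c,j}$.
\item $a_{c,j+1}\Rightarrow u_{c,j}$ and $u_{c,j}\Rightarrow b_{\ell_j}$.
\item $b_{\overline\ell}\Rightarrow v_1\Rightarrow v_2\Rightarrow\cdots$ for every literal $\ell$, where the \emph{chain} $v_1,v_2,\dots$ of $\ell$ lists the tips of all clause probes for $\ell$.
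\end{enumerate}
The graph $G(\varphi)$ consists of $d^{2t}$ copies of this construction which share the palette and are otherwise disjoint.
\end{definition}

Each terminal is the source of at most one gadget.
A literal $\ell$ will be true when $b_{\overline\ell}$ precedes $b_\ell$.
An unsatisfied clause then traps the root of a clause probe after its inner vertices and before its tips, where it has reach $d^t$.

\begin{lemma}\label{lem:strong-yes}
If $\varphi$ is satisfiable, then $\col_r(G(\varphi))\leq3t^2d$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment.
In each clause, choose one position $j$ holding a true literal and call $F_{c,j}$ \emph{chosen}.
Let $I_{c,j}$ list the inner vertices of $F_{c,j}$ in preorder.
Order the terminals of each copy in three phases.
\begin{enumerate}
\item List $I_{c,j}$ for every chosen probe.
\item For each clause $c$ with chosen position $j$, list
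\[ a_{c,j},\quad u_{c,j+2},\quad I_{c,j+2},\quad a_{c,j+2},\quad u_{c,j+1},\quad I_{c,j+1},\quad a_{c,j+1}. \]
\item For each true literal $\ell$, list $b_{\overline\ell}$, the chain of $\ell$, the roots of the chosen probes for $\ell$, then $b_\ell$, and then the chain of $\overline\ell$.
\end{enumerate}
In every gadget $x\Rightarrow y$, the terminal $x$ precedes $y$.

For the analysis, delete the tethers, treat cables as edges with lengths, and give each palette probe private copies of its tips.
The result is a forest.
In this forest, the palette probes of the gadget with source $x$ form a tree $T_x$ rooted at $x$.
Each vertex of $T_x$ has at most $2d$ children, each helper has at most $t(t-1)+1$ ancestors in $T_x$, and each tip is at distance at least $r$ from $x$.

Let $\sigma$ begin with the subdivision vertices, continue with the terminals of one copy after another, and end with the palette.
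Insert the helpers of $x$ immediately after $x$, in a preorder of $T_x$.
At each helper $w$, this preorder visits the children in the probe rooted at $w$ \emph{before} the children in the probe in which $w$ is inner.

A subdivision vertex has reach at most 2.
A qualifying path from any other vertex ends at a non-subdivision vertex.
If it uses a tether, then it equals that tether and starts at the helper, which adds at most 1 to the reach of that helper.
We now count the remaining qualifying paths.
Unless they start in the palette, they have no internal palette vertices and so correspond to paths in the forest.

\emph{Palette vertices.}
Cut a qualifying path at each palette vertex.
Every piece joins two tips of palette probes in the forest.
A path between tips of different palette probes passes through the root of one of them and has length more than $r$.
So each piece stays in one probe and joins siblings by Observation~\ref{obs:probe}.
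The ends of the whole path lie in one group, and the reach is less than $d$.

\emph{Terminals.}
A qualifying path from a terminal $x$ which enters $T_x$ stops at one of the $d$ children of $x$.
It cannot end in $T_{x'}-x'$ for another terminal $x'$.
Indeed, $x'$ would precede $x$, so its helpers would too, and its tips are too far away.
All other paths lie in the clause probe containing $x$, if there is one.

If $x$ is the root of this probe, then it is first or last among the terminals of the probe and reaches at most $d$ of them.
If $x$ is a tip, then all inner vertices precede it, and it reaches at most its siblings and the root.
Suppose that $x$ is inner and reaches a vertex $v$ of the probe other than the root.
If $v$ is inner, then preorder forces $v$ to be a child of an ancestor of $x$.
If $v$ is a tip, then $x$ is an ancestor of $v$ by Observation~\ref{obs:probe}.
As the children of $x$ come after $x$, the tip $v$ is one of them.
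In every case, $|\reach_r(x)|\leq(t+1)d+1$.

\emph{Helpers.}
Let $u$ be a helper of $x$.
If a qualifying path from $u$ leaves $T_x$, then its part from $x$ onward is qualifying for $x$, so it ends in $\reach_r(x)$.
Suppose instead that it ends at $v\in T_x$.
We show that $v$ is a child of an ancestor of $u$.
If $v$ is a helper, this again follows from preorder.

Otherwise $v$ is a tip of a palette probe $F$.
Let $w$ be the first vertex of $F$ on the path.
If $w$ were the root of $F$, then the length bound would force $w=u$, and the path would pass through a child of $u$, which comes after $u$.
So $w$ is inner in $F$, and it is an ancestor of $v$ by Observation~\ref{obs:probe}.
Moreover, $u$ is either $w$ or a descendant of $w$ through the probe rooted at $w$.
By our choice of preorder, all children of $w$ in $F$ come after $u$.
Hence $v$ is a child of $w$, as required.

Altogether, $|\reach_r(u)|\leq2d(t^2-t+1)+(t+1)d+2\leq3t^2d$.
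\end{proof}

For the converse, we find one copy in which every precedence gadget is obeyed.

\begin{lemma}\label{lem:strong-no}
If $\col_r(G(\varphi))<(d/2)^t$, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $\sigma$ be an order in which every reach is less than $(d/2)^t$.
The palette vertices together reach fewer than $d^{2t}$ vertices.
Fix a copy in which no non-palette vertex is reached from the palette.
In this copy, the root of each palette probe precedes the entire palette.
Otherwise, some tip would reach a vertex on its path to that root.

\emph{Claim. If the root $u$ of a probe precedes all of its tips, then more than $d/2$ inner vertices of the probe come after $u$.}

If not, at least $d/2$ children of $u$ have subtrees in which every inner vertex precedes $u$.
These subtrees have at least $d^t/2$ tips.
Choose a path of length $r$ from $u$ to each of these tips, so that no subdivision vertex is used twice.
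The cables have enough paths to allow this.
The paths share only $u$ and inner vertices which precede $u$.
Observation~\ref{obs:paths} gives $|\reach_r(u)|\geq d^t/2$, a contradiction.

Consider a gadget $x\Rightarrow y$ in the fixed copy.
By the claim and induction on $j$, more than $(d/2)^j$ inner vertices of generation $j$ come after $x$.
If $y<_\sigma x$, then the tethers and Observation~\ref{obs:paths} give $|\reach_r(y)|>(d/2)^t$.
Hence $x<_\sigma y$.

Make a literal $\ell$ true exactly when $b_{\overline\ell}<_\sigma b_\ell$ in this copy.
For each clause $c$, some index $j$ satisfies $a_{c,j}<_\sigma a_{c,j+1}$.
If $\ell_j$ were false, then every inner vertex $w$ and every tip $v$ of $F_{c,j}$ would satisfy
\[ w<_\sigma a_{c,j}<_\sigma a_{c,j+1}<_\sigma u_{c,j}<_\sigma b_{\ell_j}<_\sigma b_{\overline{\ell_j}}<_\sigma v. \]
This contradicts the claim, so every clause has a true literal.
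\end{proof}

\begin{theorem}\label{thm:strong}
Fix $r\geq2$, and let $t=\lfloor\log_2r\rfloor+1$.
For every sufficiently large constant $k$, \textsc{$(k,K)$-$r$-Orderable} is NP-hard for $K=\bigl(k/(12t^2)\bigr)^t$.
\end{theorem}

\begin{proof}
For $k\geq6t^2$, apply Lemmas~\ref{lem:strong-yes} and~\ref{lem:strong-no} with $d=\lfloor k/(3t^2)\rfloor\geq k/(6t^2)$.
\end{proof}

\begin{corollary}\label{cor:poly}
There is a constant $\delta>0$ such that, for every fixed $r\geq2$, both $\wcol_r$ and $\col_r$ are NP-hard to approximate within a factor of $n^\delta$.
\end{corollary}

\begin{proof}
Use Definitions~\ref{def:weak} and~\ref{def:strong} with $d=|\varphi|$, taking $t=2$ in the latter.
Both graphs are built in polynomial time and have $O_r(d^{\,a})$ vertices for an absolute constant $a$.
The bounds for unsatisfiable and satisfiable formulas differ by a factor of $\Omega_r(d)$.
For large formulas, this exceeds $n^{1/(2a)}$.
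\end{proof}

\section{Approximating the Weak Coloring Numbers}

We now match Theorem~\ref{thm:weak}.
Both algorithms solve a linear program and then build the order from left to right, in the manner of the greedy algorithm for degeneracy.
Throughout, $G=(V,E)$ and $k=\wcol_r(G)$.

\subsection{A Quadratic Bound for Every Radius}

A well-known property of weak reachability is that the latest vertex on a $u$-$v$ path of length at most $r$ lies in both $\wreach_r(u)\cup\{u\}$ and $\wreach_r(v)\cup\{v\}$ (see~\cite{Siebertz}).
Our relaxation keeps only this property.
It resembles the 2-hop covers of Cohen et al.~\cite{CHKZ} and Dvo\v{r}\'ak's linear program for fractional guidance systems~\cite{Dvorak22}.
There are nonnegative variables $x_{uz}$ and $y_{uvz}$ for all $u,v,z\in V$, and we minimize $\kappa$ subject to
\begin{equation}\label{eq:lp}
\begin{aligned}
\textstyle\sum_{z}x_{uz}&\leq\kappa &&\text{for all }u,\\
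y_{uvz}&\leq \min\{x_{uz},x_{vz}\} &&\text{for all }u,v,z,\\
\textstyle\sum_{z\in P}y_{uvz}&\geq1 &&\text{for every $u$-$v$ path $P$ of length at most }r.
\end{aligned}
\end{equation}

\begin{algorithm}[ht]
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{a graph $G$ and a radius $r \geq 1$.}
\Output{a total order $\sigma$ with $\wcol_r(G_\sigma)\leq(r+1)(k+1)^2$.}
\BlankLine
$(x,y,\kappa)\leftarrow$ an optimal solution of~\eqref{eq:lp}\;
$S\leftarrow V$ and $\sigma\leftarrow$ the empty order\;
\While{$S\neq\emptyset$}{
  choose $z\in S$ minimizing $\sum_{v\in S}x_{vz}$\;
  move $z$ from $S$ to the end of $\sigma$\;
}
\Return{$\sigma$}
\caption{FractionalOrder($G,r$)}\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:lp}
Algorithm~\ref{alg:main} runs in time polynomial in $n$ and $r$.
It has $\kappa\leq k+1$, and $\sum_{v\geq_\sigma z}x_{vz}\leq\kappa$ for every $z$.
\end{lemma}

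\begin{proof}
For fixed $u$ and $v$, a violated path constraint can be found by $r$ rounds of the Bellman--Ford algorithm with the nonnegative vertex weights $y_{uvz}$.
A linear program with a polynomial-time separation routine is solvable in polynomial time~\cite{GLS}.

Given an optimal order, let $x_{uz}$ indicate whether $z\in\wreach_r(u)\cup\{u\}$, and let $y_{uvz}=\min\{x_{uz},x_{vz}\}$.
This is feasible with $\kappa=k+1$.
Finally, every set $S$ satisfies $\sum_{z\in S}\sum_{v\in S}x_{vz}\leq\kappa|S|$, so the chosen vertex $z$ has $\sum_{v\in S}x_{vz}\leq\kappa$.
\end{proof}

\begin{theorem}\label{thm:alg}
Given a graph $G$ with $\wcol_r(G)=k$, Algorithm~\ref{alg:main} finds in polynomial time an order $\sigma$ with $\wcol_r(G_\sigma)\leq(r+1)(k+1)^2$.
\end{theorem}

\begin{proof}
Let $v\in\wreach_r(u)$, and let $P$ be a weakly qualifying $u$-$v$ path.
It has at most $r+1$ vertices, none of which come after $v$.
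By the Cauchy--Schwarz inequality,
\[ \sum_{z\leq_\sigma v}x_{uz}x_{vz}\ \geq\ \sum_{z\in P}y_{uvz}^2\ \geq\ \frac1{r+1}. \]
Summing over $v$ and applying Lemma~\ref{lem:lp}, we obtain
\[ \frac{|\wreach_r(u)|}{r+1}\ \leq\ \sum_zx_{uz}\sum_{v\geq_\sigma z}x_{vz}\ \leq\ \kappa^2\ \leq\ (k+1)^2. \qedhere \]
\end{proof}

\subsection{A Subquadratic Bound for Radius 2}

Let $r=2$, and assume that $G$ has an edge.
We use nonnegative variables $x_{uv}$ for distinct vertices $u,v$, and minimize $\kappa$ subject to
\begin{equation}\label{eq:lp2}
\begin{aligned}
\textstyle\sum_vx_{uv}&\leq\kappa&&\text{for all }u,\\
x_{uv}+x_{vu}&=1&&\text{for every edge }uv,\\
x_{uw}+x_{wv}-x_{uv}&\leq1&&\text{for every path }u,w,v,\\
x_{uv}+x_{vu}+x_{uw}&\geq1&&\text{for every path }u,w,v.
\end{aligned}
\end{equation}
The indicators of $v\in\wreach_2(u)$ in an optimal order are feasible with $\kappa=k$.
For the last constraint, note that if $w$ precedes $u$, then the latest vertex of the path is $u$ or $v$.

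Take an optimal solution and put $K=5\lceil\kappa\rceil\leq5k$.
Let $L(u)=\{v:x_{uv}\geq1/5\}$.
Draw an arc $u\to w$ when $uw\in E$ and $x_{uw}\geq3/5$.
No edge receives both arcs, and the four constraints give in turn:
\begin{enumerate}
\item[(L1)] $|L(u)|\leq K$, and $L(u)$ contains every out-neighbor of $u$.
\item[(L2)] If $uv\in E$, then $v\in L(u)$ or $u\in L(v)$.
\item[(L3)] If $u\to w\to z$, then $z\in L(u)$.
\item[(L4)] If $u,w,v$ is a path with $v\notin L(u)$ and $u\notin L(v)$, then $u\to w$ and $v\to w$.
\end{enumerate}

Only the paths in (L4) are not recorded by the sets $L$.
They cost little if $w$ has few unordered in-neighbors.
If $w$ has many out-neighbors, then (L3) forces $L(u)$ and $L(v)$ to overlap heavily, which also limits the choices of $v$.
Our selection rule balances these two cases.

\begin{definition}
For $S\subseteq V$, let $\lambda_S(z)=|\{v\in S:z\in L(v)\}|$.
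A vertex $z\in S$ is \textbf{light} if $\lambda_S(z)\leq2K$.
A vertex $w\in S$ is \textbf{eligible} if $\lambda_S(w)\leq2K^{3/2}$ and at least one of the following holds:
\begin{enumerate}
\item[(E1)] $w$ has at most $3\sqrt K$ in-neighbors in $S$;
\item[(E2)] $w$ has at least $\sqrt K$ light out-neighbors in $S$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:eligible}
Every nonempty set $S\subseteq V$ contains an eligible vertex.
\end{lemma}

\begin{proof}
By (L1), $\sum_{z\in S}\lambda_S(z)\leq K|S|$.
So at least $|S|/2$ vertices of $S$ are light, and at most $|S|/(2\sqrt K)$ have $\lambda_S>2K^{3/2}$.
Suppose that no vertex is eligible, and count the arcs from $S$ to light vertices.
Every light vertex fails (E1), so there are more than $\frac32\sqrt K|S|$ such arcs.

On the other hand, the vertices with $\lambda_S>2K^{3/2}$ are the tails of at most $K\cdot|S|/(2\sqrt K)$ of these arcs.
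Every other vertex fails (E2) and is the tail of fewer than $\sqrt K$.
The total is at most $\frac32\sqrt K|S|$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:alg2}
Given a graph $G$ with $\wcol_2(G)=k$, one can find in polynomial time an order $\sigma$ with $\wcol_2(G_\sigma)\leq90k^{3/2}$.
\end{theorem}

\begin{proof}
Solve~\eqref{eq:lp2} and start with $S=V$.
Using Lemma~\ref{lem:eligible}, repeatedly move an eligible vertex from $S$ to the end of $\sigma$.

Fix $u$, and count the vertices $v\in\wreach_2(u)$.
At most $K$ lie in $L(u)$.
At most $2K^{3/2}$ satisfy $u\in L(v)$, because $u$ was eligible when it was chosen.
For every other $v$, properties (L2) and (L4) give a vertex $w<_\sigma v$ with $u\to w$ and $v\to w$.
There are at most $K$ possible vertices $w$, so those which satisfied (E1) when chosen account for at most $3K^{3/2}$ vertices $v$.

It remains to consider the case where $w$ satisfied (E2).
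For each $z$, let $M(z)$ consist of the last $2K$ vertices in $\sigma$ of the set $\{v':z\in L(v')\}$, or the whole set if it is smaller.
When $w$ was chosen, $S$ was a final segment of $\sigma$ containing $v$, and $w$ had at least $\sqrt K$ light out-neighbors $z$.
Each such $z$ lies in $L(u)\cap L(v)$ by (L3).
Since $z$ was light, $v\in M(z)$.
So $v$ belongs to at least $\sqrt K$ of the sets $M(z)$ with $z\in L(u)$.
These sets have total size at most $2K^2$, and hence there are at most $2K^{3/2}$ such vertices $v$.

In total, $|\wreach_2(u)|\leq K+7K^{3/2}\leq8(5k)^{3/2}\leq90k^{3/2}$.
\end{proof}

The value of a given order can be computed in polynomial time, so Theorems~\ref{thm:weak}, \ref{thm:alg}, and~\ref{thm:alg2} combine as follows.

\begin{corollary}
Assume P $\neq$ NP and fix $r\geq2$.
On graphs with $\wcol_r(G)\leq k$, the smallest value of $\wcol_r(G_\sigma)$ which a polynomial-time algorithm can guarantee is $\Theta(k^{3/2})$ if $r=2$ and $\Theta_r(k^2)$ if $r\geq3$.
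\end{corollary}

\section{Conclusion}

We have answered the approximability question of~\cite{BLS} in the negative for both generalized coloring numbers and every radius $r\geq2$.
Assuming P $\neq$ NP, the best polynomial-time guarantee in terms of the optimum $k$ is now known up to a constant factor for each weak coloring number.
It is also known for $\col_2$, where Theorem~\ref{thm:strong} and the algorithm of~\cite{BLS} give $\Theta(k^2)$.
Since our gaps hold for constant $k$, allowing running time $n^{f(k)}$ does not improve these guarantees.

For $\col_r$ with $r\geq3$, our bounds are not known to be tight.
The best exponent lies between $\lfloor\log_2r\rfloor+1$ and $r$, and the first open case is whether an order of value $O(k^2)$ can be found for $\col_3$.
We also do not know whether the factor $r+1$ in Theorem~\ref{thm:alg} is needed, or the largest possible $\delta$ in Corollary~\ref{cor:poly}.
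Finally, our reductions require large $k$, so they do not settle the recognition problems for small $k$ left open in~\cite{BLS}.

\end{document}
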